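\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathrm I}
\newcommand{\hI}{\widehat{\mathrm I}}
\newcommand{\J}{\mathrm J}
\newcommand{\Ent}{\mathbf H}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}[1]{\mathbf 1_{(#1)}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Markov renewal processes on countable graphs]{Large deviations for Markov renewal processes on arbitrary countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the empirical measure and flow of a Markov renewal process on a countable graph. For an irreducible kernel and a fixed starting point, a full large deviations principle holds in the vague topology with no further assumption. The graph need not be locally finite, and the process may be transient or explode. The rate functional is the one found by Mariani and Zambotti on finite graphs, restricted to recurrent flows, plus a term linear in the mass lost at infinity. In the narrow topology we give necessary and sufficient conditions for the large deviations principle. They cover every non-explosive process, irreducible or not, every initial law, and the three usual topologies on flows.
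\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{A motivating example}\label{ss:example}
A machine rests for one unit of time in a state $0$. It then accepts a job of class $n\ge1$, with probability $p_{0,n}$ proportional to $e^{-\alpha n}$, works on it for $n$ units of time, and returns to rest. Over a long period $[0,t]$ its owner records the time spent in each state and the number of jobs of each class, and asks how unlikely an atypical record is. All waiting times are deterministic, so no state has a heavy tail. Yet, with probability roughly $e^{-\alpha bt}$, the machine devotes a fraction $b$ of the period to jobs of very high class. Mass then disappears from every finite set of states, at a finite exponential cost. A theory for infinite graphs must either exclude this effect or put a price on it.

On a finite irreducible graph, Mariani and Zambotti \cite{MZ} proved the large deviations principle (LDP) for the empirical measure and flow, with arbitrary waiting times. The closest later result is due to Jia, Jiang and Wu \cite{JJW}. They treat countable state spaces when the embedded chain is irreducible and recurrent, the graph is locally finite, and sufficient conditions of Donsker--Varadhan type hold. They build on the work of Bertini, Faggionato and Gabrielli \cite{BFG,BFG2} on exponential waiting times, a case in which a weak LDP goes back to \cite{dLF}. Even in that case, the closed form of the rate in \cite[Theorem 2.10]{BFG} does not cover non-summable flows. In discrete time, weak principles hold without irreducibility \cite{JW,Da}, while the full principle can fail \cite{BJV} and can depend on the initial law \cite{BD}. Fatras \cite{Fa} recently recovered a full principle by compactifying the state space, for nearest-neighbour walks on $\mathbb Z$ with non-degenerate limiting transition probabilities at $\pm\infty$.

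We show that in the vague topology no compactness condition is needed, and we determine exactly when the LDP holds in the stronger topologies of \cite{MZ,JJW,BFG}. Several tools are borrowed. The test functions of Section~\ref{ss:change} come from \cite{MZ}. Criteria based on exponential moments of hitting times go back to the hyper-exponential recurrence of Wu \cite{Wu} for Markov processes. Cutting a trajectory into loops is the regeneration method of \cite{NN}, and the ordering constraint for reducible chains appears in \cite{JW,Da}. The closed sets of Section~\ref{s:nec} are in the spirit of \cite{BJV}. For the effect of irregular tails on renewal-reward processes, see \cite{Za}.

\subsection{Main results}
Let $E$ be a finite or countable set. The letters $K,K'$ always denote finite subsets of $E$, and $0\cdot\infty=0$. The relative entropy is
\begin{equation}\label{e:ent}
\Ent(\nu\,|\,\nu')=\sup_{\varphi\in C_{\rm b}}\ \nu(\varphi)-\log\nu'(e^\varphi).
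\end{equation}
The data of the problem are
\begin{enumerate}[\upshape(a)]
\item a Markov kernel $p$ on $E$, with rows $p_x$; we write $pu(x)=p_x(u)$;
\item a probability measure $\psi_x$ on $]0,\infty[$ for each $x\in E$;
\item an initial law $\gamma$ on $E$.
\end{enumerate}
Under $\bbP$, $(X_k)_{k\ge0}$ is the Markov chain with kernel $p$ and initial law $\gamma$. Given the chain, the times $(\tau_k)_{k\ge1}$ are independent, with laws $\psi_{X_{k-1}}$. We write $\bbP_\nu$ or $\bbP_x$ when $\gamma$ is replaced by $\nu$ or $\delta_x$. States that are $\bbP$-a.s.\ never visited are removed from $E$. We say that $x$ \emph{leads to} $y$ if $\bbP_x(\exists n\ge0: X_n=y)>0$, and that $x$ is \emph{cyclic} if $\bbP_x(\exists n\ge1:X_n=x)>0$.

Set $S_n=\tau_1+\dots+\tau_n$ and $N_t=\sup\{n:S_n\le t\}$. The process \emph{explodes} if $\bbP(S_\infty<\infty)>0$. The empirical measure and flow are
\begin{align*}
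\mu_t&=\frac1t\sum_{k\ge1}(S_k\wedge t-S_{k-1}\wedge t)\,\delta_{(X_{k-1},\tau_k)},\\
Q_t(x,y)&=\frac1t\sum_{k\ge1}\one{S_{k-1}\le t,\ X_{k-1}=x,\ X_k=y}.
\end{align*}
For $t<S_\infty$ these are the objects of \cite{MZ}. If a state is visited infinitely often then $S_\infty=\infty$ a.s., so $Q_t(x,y)$ is always finite.

Let $\mc M$ be the compact space of sub-probability measures on $E\times[0,\infty]$ with the vague topology. On the subset $\mc P$ of probability measures this is the narrow topology. We regard $z_t=(\mu_t,Q_t)$ as an element of
\[
\Lambda=\mc M\times[0,\infty[^{E\times E},
\]
with the product topology. We write $|\mu|$ for the total mass, $\mu(K)$ for $\mu(K\times[0,\infty])$, $\mu(x)$ for $\mu(\{x\})$, and $\mu(x,f)$ for $\int\mu(x,d\tau)f(\tau)$. Also $Q^+(x)=\sum_yQ(x,y)$, $Q^-(x)=\sum_yQ(y,x)$ and $Q^+(A)=\sum_{x\in A}Q^+(x)$.

Let $\Lambda_0$ be the set of pairs with $\mu(x,1/\tau)=Q^+(x)=Q^-(x)<\infty$ for all $x$. For such a pair and for $x\in E_Q=\{Q^+>0\}$ put
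\[
p^Q_{x,y}=\frac{Q(x,y)}{Q^+(x)},\qquad \psi^\mu_x(d\tau)=\frac{\mu(x,d\tau)}{\tau\,Q^+(x)},\qquad
e(x)=\Ent(p^Q_x|p_x)+\Ent(\psi^\mu_x|\psi_x).
\]
With $\xi(x)=\sup\{c\ge0:\psi_x(e^{c\tau})<\infty\}$, the functional of \cite{MZ} is
\[
\I(\mu,Q)=\sum_{x\in E_Q}Q^+(x)\,e(x)+\sum_{x\in E}\xi(x)\,\mu(x,\{\infty\})
\]
on $\Lambda_0$, and $\I=\infty$ elsewhere. We call $Q$ \emph{recurrent} if every state of $E_Q$ is recurrent for $p^Q$.

\begin{prop}\label{p:auto}
If the process does not explode and $\I(\mu,Q)<\infty$, then $Q$ is recurrent.
\end{prop}

Let $\sigma_K=\inf\{n\ge0:X_n\in K\}$. Put $D_K=S_{\sigma_K}$ if $\sigma_K<\infty$, and $D_K=\infty$ otherwise. Define
\begin{align*}
\xi_\infty&=\sup\{c\ge0:\ \exists K\ \ \forall x\in E,\ \E_{p_x}e^{cD_K}<\infty\},\\
\xi_\gamma&=\sup\{c\ge0:\ \exists K,\ \E_\gamma e^{cD_K}<\infty\},\qquad\qquad \xi_*=\xi_\infty\wedge\xi_\gamma .
\end{align*}
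Let $\eta_*$ be defined like $\xi_*$, with $\sigma_K$ in place of $D_K$. Note that $\xi_\gamma=\infty$ if $\gamma$ has finite support, and that $\xi_\infty=0$ if $p$ is irreducible and transient. Finally, set
\[
\hI(\mu,Q)=\begin{cases}\I(\mu,Q)+\xi_*\,(1-|\mu|)&\text{if $(\mu,Q)\in\Lambda_0$ and $Q$ is recurrent},\\ \infty&\text{otherwise.}\end{cases}
\]
An LDP with rate $\I'$ means that $\I'$ is lower semicontinuous (l.s.c.) and that, for all closed $F$ and open $O$,
\[
\varlimsup_{t\to\infty}\tfrac1t\log\bbP(z_t\in F)\le-\inf_F\I',\qquad
\varliminf_{t\to\infty}\tfrac1t\log\bbP(z_t\in O)\ge-\inf_O\I'.
\]
The rate is \emph{good} if its level sets are compact.

\begin{theorem}\label{t:main}
Let $p$ be irreducible. If $\gamma$ has finite support, then $(\mu_t,Q_t)$ satisfies an LDP in $\Lambda$ with good rate $\hI$.

For arbitrary $\gamma$, an LDP holds in $\Lambda$ if and only if either $\xi_\gamma\ge\xi_\infty$, or for every $\eps\in\,]0,1[$ and every finite set $K_0$ there is $K\supset K_0$ with
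\begin{equation}\label{e:R}
\varliminf_{t\to\infty}\tfrac1t\log\bbP\big((1-\eps)t\le D_K\le t\big)\ge-\xi_\gamma-\eps .
\end{equation}
The rate is then $\hI$, and it is good.
\end{theorem}

We turn to the narrow topology and drop irreducibility. The space of flows $\mc Y$ is one of the following.
\begin{itemize}
\item[(P)] $[0,\infty[^{E\times E}$, with the product topology.
\item[(W)] $\ell^1_+(E\times E)$, with the bounded weak* topology: a set is closed if its intersection with each closed ball is closed under pointwise convergence.
\item[(S)] $\ell^1_+(E\times E)$, with the norm topology.
\end{itemize}
Call $\mu$ \emph{admissible} if, of any two states charged by $\mu$, one leads to the other.

\begin{theorem}\label{t:narrow}
Assume only that the process does not explode. Then $(\mu_t,Q_t)$ satisfies an LDP in $\mc P\times\mc Y$ if and only if the following three conditions hold:
\begin{enumerate}[\upshape(i)]
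\item $\xi_*=\infty$;
\item $\eta_*>0$ in case {\rm(W)}, and $\eta_*=\infty$ in case {\rm(S)};
\item for every non-cyclic state $x$ and every $\eps\in\,]0,1[$,
\begin{equation}\label{e:T}
\varliminf_{t\to\infty}\tfrac1t\log\psi_x\big([(1-\eps)t,t]\big)\ge-\xi(x).
\end{equation}
\end{enumerate}
The rate is then good. It equals $\I(\mu,Q)$ if $\mu$ is admissible, and $\infty$ otherwise.

If $p$ is irreducible, the lower bound on open sets and the upper bound on compact sets hold with rate $\I$ even when {\rm(i)} or {\rm(ii)} fails.
\end{theorem}

If $E$ is finite, (i) and (ii) hold with $K=E$. If moreover $p$ is irreducible, (iii) is void and we recover the theorem of \cite{MZ}. We do not treat the vague topology for reducible kernels.

The conditions can be checked with Lyapunov functions. Let $\mc N=\{\gamma\}\cup\{p_x:x\in E\}$. For a non-explosive process, (i) holds if and only if for each $c>0$ there are $K$ and $u\colon E\to[1,\infty[$ such that $\nu(u)<\infty$ for all $\nu\in\mc N$ and $\psi_x(e^{c\tau})\,pu(x)\le u(x)$ for $x\notin K$. In one direction take $u(x)=\E_xe^{cD_K}$; in the other, stop $u(X_n)e^{cS_n}$ at $\sigma_K$. The same applies to $\eta_*$, with $\psi_x$ replaced by $\delta_1$.

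Each ingredient of the theorems plays a role in simple examples.
\begin{enumerate}[\upshape(1)]
\item In Section~\ref{ss:example}, $\xi(x)=\infty$ for all $x$, but $\xi_\infty=\alpha$. If instead $p_{0,n}\propto e^{-n^2}$ and $\gamma=\delta_0$, the LDP holds in case (S), although the graph is not locally finite.
\item Let $p$ be the simple random walk on $\mathbb Z^3$, and $\psi_x=\delta_{s_x}$ with $\sum_xs_x=1$. For $\mu=\sum_xs_x\delta_{(x,s_x)}$ and $Q=p$ we have $\I=0$, but $\hI=\infty$.
\item On $\{0,1,\dots\}$ let $p_{n,n-1}=1$ for $n\ge1$, $p_{0,n}\propto e^{-n^2}$, $\psi_x=\delta_1$, and $\gamma(2^j)=2^{-j}$ for $j\ge1$. Then $\xi_\gamma=0$, $\xi_\infty=\infty$, and \eqref{e:R} fails for $\eps=1/4$. There is no LDP in $\Lambda$.
\item Let $E=\{0,1\}$, $p_{0,1}=p_{1,1}=1$, $\gamma=\delta_0$ and $\psi_0=\sum_{j\ge1}2^{-j}\delta_{2^j}$. Then \eqref{e:T} fails, so there is no LDP on this two-point graph.
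\end{enumerate}

\subsection{Large deviations for the occupation measure}
The occupation measure $\pi_t(x)=\mu_t(x)$ of $X_{N_\cdot}$ is a sub-probability measure on $E$, or equivalently a probability measure on the one-point compactification of $E$. Let $\ell^*_x$ be the Legendre transform of $\ell_x(\theta)=\log\psi_x(e^{\theta\tau})$.

\begin{coro}\label{c:contr}
Let $p$ be irreducible and let $\gamma$ have finite support. Then $(\pi_t,Q_t)$ satisfies an LDP for pointwise convergence. The rate is good, and equals
\[
\xi_\infty(1-|\pi|)+\sum_{x\in E_Q}Q^+(x)\Big[\Ent(p^Q_x|p_x)+\ell_x^*\Big(\frac{\pi(x)}{Q^+(x)}\Big)\Big]+\sum_{x\notin E_Q}\xi(x)\pi(x)
\]
if $Q^+=Q^-<\infty$ and $Q$ is recurrent. It is infinite otherwise.
\end{coro}

If $\psi_x$ is exponential with parameter $r_x$, the two sums combine into
\[
\sum_{x,y}\Big[Q(x,y)\log\frac{Q(x,y)}{\pi(x)r_xp_{x,y}}-Q(x,y)+\pi(x)r_xp_{x,y}\Big].
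\]
This identifies the rate on the non-summable flows left aside in \cite{BFG}.

Section~\ref{s:I} deals with recurrent flows and Section~\ref{s:up} with the upper bound. Sections~\ref{s:lln} and~\ref{s:low} give the lower bound and the sufficiency of our conditions. Their necessity is shown in Section~\ref{s:nec}, and Corollary~\ref{c:contr} is proved in Section~\ref{s:contr}.

\section{The functional $\I$}\label{s:I}

Let $\Lambda_1\supset\Lambda_0$ be the set of pairs with $Q^-(x)\le Q^+(x)=\mu(x,1/\tau)<\infty$ for all $x$. For $(\mu,Q)\in\Lambda_1$, the objects $p^Q$, $\psi^\mu$, $e$ and the notion of recurrence still make sense, since $Q(x,y)>0$ implies $y\in E_Q$.

For $x\in E_Q$, let $\tilde\bbP_x$ be the law of the Markov renewal process with data $(p^Q,\psi^\mu,\delta_x)$. Let $\rho=\inf\{n\ge1:X_n=x\}$ and
\[
G_x(y)=\tilde\E_x\sum_{0\le k<\rho}\one{X_k=y}.
\]
Let $\mc F_\rho$ be the $\sigma$-field of the trajectory stopped at $\rho$, which is the whole trajectory if $\rho=\infty$. Applying the chain rule for relative entropy up to $\rho\wedge n$ and letting $n\to\infty$, we get
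\begin{equation}\label{e:chain}
\Ent\big(\tilde\bbP_x|_{\mc F_\rho}\,\big|\,\bbP_x|_{\mc F_\rho}\big)=\sum_yG_x(y)\,e(y).
\end{equation}

\begin{lemma}\label{l:rec}
Let $(\mu,Q)\in\Lambda_1$.
\begin{enumerate}[\upshape(a)]
\item If $Q$ is recurrent, then $(\mu,Q)\in\Lambda_0$. Moreover $E_Q$ splits into closed irreducible classes for $p^Q$, and $G_x(y)=Q^+(y)/Q^+(x)$ for $y$ in the class of $x$.
\item If $\sum_{y\in E_Q}Q^+(y)\Ent(p^Q_y|p^*_y)<\infty$ for some irreducible recurrent kernel $p^*$ on $E$, then $Q$ is recurrent.
\item If the process does not explode and $\sum_{y\in E_Q}Q^+(y)e(y)<\infty$, then $Q$ is recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G^n_x$ count only the visits with $k\le n$. Then $G_x^n(x)=1$, and $G^{n+1}_x(y)=(G^n_xp^Q)(y)$ for $y\ne x$. Since $Q^+p^Q=Q^-\le Q^+$, induction on $n$ gives
\begin{equation}\label{e:green}
G_x(y)\le Q^+(y)/Q^+(x).
\end{equation}

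(a) Recurrent classes are closed, and $G_x$ is an invariant measure carried by the class of $x$. The measure $m=Q^+-Q^+(x)G_x\ge0$ satisfies $mp^Q\le m$ and $m(x)=0$. Hence it vanishes on the class of $x$. Thus $Q^+$ is a sum of invariant measures, which gives $Q^-=Q^+$.

(b) Apply \eqref{e:chain} to the chain $(X_k)$ alone, with $p^*$ in place of $p$. By \eqref{e:green} the entropy is finite. The law of the stopped $p^Q$-chain is therefore absolutely continuous with respect to that of the stopped $p^*$-chain, and $\tilde\bbP_x(\rho=\infty)=0$.

(c) By \eqref{e:chain} and \eqref{e:green}, $\tilde\bbP_x\ll\bbP_x$ on $\mc F_\rho$. Hence $\tilde\bbP_x(\rho=\infty,\,S_\infty<\infty)=0$. On the other hand $S_\rho<\infty$ holds $\tilde\bbP_x$-a.s., because
\[
\tilde\E_xS_\rho=\sum_yG_x(y)\,\psi^\mu_y(\tau)\le|\mu|/Q^+(x).
\]
It follows that $\rho<\infty$, $\tilde\bbP_x$-a.s.
\end{proof}

Proposition~\ref{p:auto} is contained in part (c).

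\section{Upper bound}\label{s:up}

For $z\in\Lambda$ set
\[
\J(z)=\sup_{U}\ \varliminf_{t\to\infty}\,-\tfrac1t\log\bbP(z_t\in U),
\]
where $U$ runs over the open neighbourhoods of $z$. The function $\J$ is l.s.c. By a finite covering, the upper bound with rate $\J$ holds on compact sets.

\begin{prop}\label{p:up}
If $p$ is irreducible, or if the process does not explode, then $\J\ge\hI$.
\end{prop}

All our estimates come from one inequality. Let $a(x,\tau,y)$ be measurable, and let $u\colon E\to\,]0,\infty[$ satisfy
\begin{equation}\label{e:super}
\sum_yp_{x,y}\int\psi_x(d\tau)\,e^{a(x,\tau,y)}u(y)\le u(x),\qquad x\in E.
\end{equation}
Put $A_n=\sum_{k=1}^na(X_{k-1},\tau_k,X_k)$. Then $u(X_n)e^{A_n}$ is a positive supermartingale, and so
\begin{equation}\label{e:max}
\bbP\Big(\sup_n u(X_n)e^{A_n}\ge e^s\Big)\le\gamma(u)\,e^{-s},\qquad s\in\mathbb R.
\end{equation}

\subsection{Exponential tightness}

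\begin{lemma}\label{l:tight}
There is an increasing family $(\mc K_r)_{r>0}$ of compact subsets of $\Lambda$ such that $\bbP(z_t\notin\mc K_r)\le e^{1-(r-1)t}$ for all $t>0$. For each $x$, the series $\sum_yQ(x,y)$ is bounded and converges uniformly on $\mc K_r$.
\end{lemma}

\begin{proof}
For each $x$ choose $g(x,\cdot)\ge1$ with finite level sets and $p_x(e^{g(x,\cdot)})<\infty$. Multiplying $g(x,\cdot)$ by a small positive constant, we can arrange that $\psi_x(e^{-(\tau\wedge1)})\,p_x(e^{g(x,\cdot)})\le1$. The sets $\mc K_r=\{\sum_{x,y}Q(x,y)g(x,y)\le r\}$ are compact and have the stated summability property.

Condition \eqref{e:super} holds with $u=1$ and $a=g(x,y)-\tau\wedge1$. If $S_{n-1}\le t$ then $\sum_{k\le n}\tau_k\wedge1\le t+1$. Thus $\sup_nA_n\ge t\sum_{x,y}Q_t(x,y)g(x,y)-t-1$, and \eqref{e:max} concludes the proof.
\end{proof}

In particular, $Q\mapsto\sum_yQ(x,y)H(y)$ is continuous on $\mc K_r$ for bounded $H$.

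\begin{lemma}\label{l:u}
Let $0<c<\xi_*$. Then the process does not explode. For every sufficiently large $K$ there are functions $u_{K'}\colon E\to[1,\infty[$, indexed by $K'\supset K$ and equal to $1$ on $K$, such that
\begin{equation}\label{e:u}
\begin{gathered}
\psi_x\big(e^{c\tau\one{x\notin K'}}\big)\,pu_{K'}(x)=u_{K'}(x)\quad\text{for }x\notin K,\\
\lim_{K'\uparrow E}\nu(u_{K'})=1\quad\text{for }\nu\in\mc N.
\end{gathered}
\end{equation}
For all sufficiently large $K'$, and all $t>0$ and $\beta\ge0$,
\begin{equation}\label{e:mass}
\bbP(\mu_t(K')\le\beta)\le6\,e^{-t(c-(c+1)\beta)}.
\end{equation}
Similarly, if $0<\lambda<\eta_*$, then for all sufficiently large $K'$ and all $t,\beta$,
\begin{equation}\label{e:flow}
\bbP(Q_t^+(E\setminus K')\ge\beta)\le6\,e^{-t(\lambda\beta-1)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $D_K$ decreases with $K$, for large $K$ we have $\E_\nu e^{cD_K}<\infty$ for all $\nu\in\mc N$. Such a set $K$ is visited infinitely often, which rules out explosion. Put
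\[
u_{K'}(x)=\E_x\exp\Big(c\sum_{k=1}^{\sigma_K}\tau_k\one{X_{k-1}\notin K'}\Big).
\]
This is finite, because each state is charged by some $\nu\in\mc N$. The identity in \eqref{e:u} is the Markov property. The sum in the exponent is at most $D_K$ and vanishes for large $K'$, so the limit follows by dominated convergence.

Take $K'$ so large that $\gamma(u_{K'})\le2$ and $\psi_x(e^{-(\tau\wedge1)})\,pu_{K'}(x)\le1$ for all $x\in K$. Then \eqref{e:super} holds for $u_{K'}$ and $a=c\tau\one{x\notin K'}-(\tau\wedge1)\one{x\in K'}$. Since
\[
A_{N_t+1}\ge ct(1-\mu_t(K'))-t\mu_t(K')-1,
\]
we get \eqref{e:mass} from \eqref{e:max}. For \eqref{e:flow}, construct $u_{K'}$ with $\lambda$ in place of $c$ and $1$ in place of each $\tau_k$, and use $a=\lambda\one{x\notin K'}-\tau\wedge1$.
\end{proof}

\subsection{Change of probability}\label{ss:change}

\begin{proof}[Proof of Proposition~\ref{p:up}]
By Lemma~\ref{l:tight}, $\J=\infty$ outside $\bigcup_r\mc K_r$. Fix $z=(\mu,Q)$ with $\J(z)<\infty$. Suppose that a functional $\Phi$ is l.s.c.\ on each $\mc K_r$, and that
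\begin{equation}\label{e:Phi}
\varlimsup_{t\to\infty}\tfrac1t\log\bbP(\Phi(z_t)>s)\le-s\qquad\text{for all }s>0.
\end{equation}
Then $\J(z)\ge\Phi(z)$. Indeed, if $0<s<\Phi(z)$, take $r>s+1$ with $z\in\mc K_r$, and a neighbourhood $U$ of $z$ such that $\Phi>s$ on $U\cap\mc K_r$. This gives $\J(z)\ge s$.

\emph{Step 1: constraints.} We always have $\mu_t(x,1/\tau)\le Q^+_t(x)$ and $Q_t^-(x)\le Q_t^+(x)+1/t$. Taking for $\Phi$ large multiples of $\mu(x,1/\tau)-Q^+(x)$ and of $Q^-(x)-Q^+(x)$, we find
\begin{equation}\label{e:constr}
\mu(x,1/\tau)\le Q^+(x)<\infty,\qquad Q^-(x)\le Q^+(x).
\end{equation}

\emph{Step 2: the entropy and the lost mass.} Let $c=0$ or $0<c<\xi_*$. Take $K$ and $u_{K'}$ as in Lemma~\ref{l:u}; if $c=0$, take any $K$ and $u_{K'}=1$. Fix $\eps,M>0$. For each $x\in K$ choose a bounded function $H_x$ on $E$, a function $\varphi_x\in C_{\rm c}(]0,\infty[)$, and a number $c_x$ with $c_x=0$ or $0<c_x<\xi(x)$. Set
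\[
h_x(\tau)=\frac{\varphi_x(\tau)}\tau+c_x\one{\tau>M},\qquad
\kappa_x=\eps+\log\psi_x(e^{\tau h_x})+\log p_x(e^{H_x}),
\]
\[
a(x,\tau,y)=\begin{cases}\tau h_x(\tau)+H_x(y)-\kappa_x&\text{if }x\in K,\\ c\tau\one{x\notin K'}&\text{if }x\notin K.\end{cases}
\]
For $x\notin K$, condition \eqref{e:super} with $u=u_{K'}$ is the identity in \eqref{e:u}. For $x\in K$ it reads $p_x(e^{H_x}u_{K'})\le e^\eps p_x(e^{H_x})$. This holds for large $K'$, since $p_x(u_{K'}-1)\to0$. For such a $K'$ consider
\[
\Phi(\mu,Q)=c(1-\mu(K'))+\sum_{x\in K}\Big[\mu(x,h_x)+\sum_yQ(x,y)H_x(y)-\kappa_xQ^+(x)\Big].
\]
It is l.s.c.\ on $\mc K_r$, as $h_x$ is bounded and l.s.c.\ on $[0,\infty]$.

If $n=N_t+1$ is finite, then $A_n-t\Phi(z_t)$ is $S_n-t$ times one of the numbers $h_{X_{n-1}}(\tau_n)$, $c$ or $0$. Since $0<S_n-t\le\tau_n$, this difference is at least $-\max_{x\in K}\|\varphi_x\|_\infty$. If $N_t=\infty$, then $c=0$ and $A_n=t\Phi(z_t)$ for large $n$. Hence \eqref{e:max} gives \eqref{e:Phi}, and $\J(z)\ge\Phi(z)$.

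Now bound $\mu(K')$ by $|\mu|$, and let successively $\eps\to0$, $M\to\infty$ and $c_x\uparrow\xi(x)$. We obtain
\begin{align*}
\J(z)\ge c(1-|\mu|)+\sum_{x\in K}\Big\{&\xi(x)\mu(x,\{\infty\})+\Big[\mu(x,\varphi_x/\tau)-Q^+(x)\log\psi_x(e^{\varphi_x})\Big]\\
&+\Big[\sum_yQ(x,y)H_x(y)-Q^+(x)\log p_x(e^{H_x})\Big]\Big\}.
\end{align*}
By \eqref{e:constr} and dominated convergence, this extends to all $\varphi_x\in C_{\rm b}(]0,\infty[)$. Large negative constants $\varphi_x$ force $\mu(x,1/\tau)=Q^+(x)$ for $x\in K$. As $K$ is arbitrarily large, $z\in\Lambda_1$. Optimizing by means of \eqref{e:ent}, then letting $K\uparrow E$ and $c\uparrow\xi_*$, we get
\begin{equation}\label{e:step2}
\J(z)\ge\xi_*(1-|\mu|)+\sum_{x\in E_Q}Q^+(x)e(x)+\sum_x\xi(x)\mu(x,\{\infty\}).
\end{equation}

\emph{Step 3: recurrence.} By \eqref{e:step2} and Lemma~\ref{l:rec}(a), it remains to prove that $Q$ is recurrent. If the process does not explode, this is Lemma~\ref{l:rec}(c). So let $p$ be irreducible, fix $o\in E$, and set
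\[
u(x)=\bbP_x(\exists n\ge0:X_n=o)>0,\qquad p^*_{x,y}=\frac{p_{x,y}u(y)}{pu(x)}.
\]
We have $pu=u$ away from $o$, while $pu(o)\le1=u(o)$ is the probability of return to $o$. The $p^*$-probability of a first-return loop at $o$ is its $p$-probability divided by $pu(o)$. Hence $p^*$ is irreducible and recurrent.

For any $K$ and bounded $H_x$, condition \eqref{e:super} holds with this $u$ and
\[
a(x,y)=\one{x\in K}\big[H_x(y)-\log p^*_x(e^{H_x})\big].
\]
Let $\Phi(\mu,Q)=\sum_{x,y}Q(x,y)a(x,y)$. If $\Phi(z_t)>0$, there is a last index $n$ with $S_n\le t$ and $X_n\in K$. For this index, $A_n\ge t\Phi(z_t)-\|a\|_\infty$ and $u(X_n)\ge\min_Ku$. So \eqref{e:max} gives \eqref{e:Phi} again. Optimizing over $H_x$ and $K$ yields
\[
\sum_{x\in E_Q}Q^+(x)\Ent(p^Q_x|p^*_x)\le\J(z)<\infty,
\]
and Lemma~\ref{l:rec}(b) applies.
\end{proof}

\section{Laws of large numbers}\label{s:lln}

Here we estimate the cost of the pieces from which trajectories will be assembled. We often use the Cauchy--Hadamard formula: if $Y$ is a finite non-negative random variable and $M$ runs over the integers, then
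\begin{equation}\label{e:CH}
\varlimsup_{M\to\infty}\tfrac1M\log\bbP(M\le Y<M+1)=-\sup\{c\ge0:\E e^{cY}<\infty\}.
\end{equation}
Let
\[
V_n=\Big(\sum_{k=1}^n\tau_k\delta_{(X_{k-1},\tau_k)},\ \sum_{k=1}^n\delta_{(X_{k-1},X_k)},\ S_n\Big).
\]
A \emph{gauge} based on $K\neq\emptyset$ is a seminorm on triples $v=(m,q,s)$ of the form
\[
\|v\|=|s|+\sum_{i=1}^j|m(f_i)|+\sum_{x,y\in K}|q(x,y)|,
\]
where the $f_i$ are continuous and vanish outside $K\times[0,\infty]$. In the \emph{strong version} of the argument, all flows are summable and the last sum runs over $E\times E$. The statements below hold in both versions unless we say otherwise.

A \emph{route} from $x$ to $y$ is an event of positive $\bbP_x$-probability which prescribes a finite path from $x$ to $y$ and confines each of its waiting times to a compact subset of $]0,\infty[$. A route exists whenever $x$ leads to $y$, and its contribution to $V_n$ is bounded in every gauge.

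If $o$ is cyclic, fix a route from $o$ to $o$ with at least one step. To \emph{circle at $o$} for a time $s$ means to repeat this route until time $s$ is exceeded. This has probability at least $e^{-C_0(s+1)}$ and takes at most $C_0(s+1)$ jumps, where $C_0$ depends only on the route.

Define, with the supremum taken over all gauges and all $\delta>0$,
\[
L_{x,y}(v)=\sup\ \varlimsup_{t\to\infty}\,-\tfrac1t\log\bbP_x\big(\exists n\ge0:\ X_n=y,\ \|V_n/t-v\|<\delta\big).
\]

\begin{lemma}\label{l:L}
\begin{enumerate}[\upshape(a)]
\item We have $L_{x,y}(\theta v)=\theta L_{x,y}(v)$ for $\theta>0$, and $L_{x,y}(0)=0$ if $x$ leads to $y$. Moreover $L_{x,y}(v+w)\le L_{x,x'}(v)+L_{x',y}(w)$.
\item Let $c_0\ge0$. Suppose that for every gauge, every $\delta>0$ and every $c>c_0$ there is $M>0$ with
\[
\bbP_x(\exists n:\ X_n=x,\ \|V_n/M-v\|<\delta)\ge e^{-cM}.
\]
Then $L_{x,x}(v)\le c_0$.
\end{enumerate}
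\end{lemma}

\begin{proof}
The first two claims in (a) follow by rescaling $t$ and by using a route. For the third, apply the strong Markov property at the first $n$ with $X_n=x'$ and $\|V_n/t-v\|<\delta/2$. For (b), concatenate $\lfloor t/M\rfloor$ copies of the event in the same way. With probability at least $e^{-ct}$, this produces $n$ with $X_n=x$ and $\|V_n/t-v\|\le\delta+\|v\|M/t$.
\end{proof}

\begin{lemma}\label{l:blocks}
\begin{enumerate}[\upshape(a)]
\item Let $\I(\mu,Q)<\infty$ with $Q$ recurrent, and let $C$ be a class of $p^Q$. Let $\mu_C$ and $Q_C$ be the restrictions of $\mu$ and $Q$ to $C\times\,]0,\infty[$ and $C\times E$, and put $v_C=(\mu_C,Q_C,|\mu_C|)$. Then $L_{x,x}(v_C)\le\sum_{y\in C}Q^+(y)e(y)$ for $x\in C$.
\item Let $w_x=(\delta_{(x,\infty)},0,1)$. If $x$ is cyclic, then $L_{x,x}(w_x)\le\xi(x)$. If $x$ satisfies \eqref{e:T} for all $\eps$ and leads to $y\ne x$, then $L_{x,y}(w_x)\le\xi(x)$.
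\item If $p$ is irreducible and recurrent, then $L_{x,x}(0,0,1)\le\xi_\infty$ for all $x$. This is not claimed in the strong version.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $\tilde\bbP_x$, the increments of $V$ between successive returns to $x$ are i.i.d. By Lemma~\ref{l:rec}(a) their mean is $v_C/Q^+(x)$. Let $n$ be the time of the $\lfloor Q^+(x)t\rfloor$-th return. By the law of large numbers, $V_n/t\to v_C$ a.s.\ in every gauge. In the strong version we also use the law of large numbers for the total number of jumps, and Scheff\'e's lemma. Thus $B=\{\|V_n/t-v_C\|<\delta\}$ satisfies $\tilde\bbP_x(B)\to1$.

By \eqref{e:chain}, the entropy $h_t$ of $\tilde\bbP_x$ with respect to $\bbP_x$ up to step $n$ is at most $t\sum_{y\in C}Q^+(y)e(y)$. We conclude by the entropy inequality
\[
\log\bbP_x(B)\ge-(h_t+\log2)/\tilde\bbP_x(B).
\]

(b) We may assume $\xi(x)<\infty$. If $x$ is cyclic, take a route from $x$ to $x$ with $n\ge1$ steps, and replace its constraint on $\tau_1$ by $M\le\tau_1<M+1$. The new event has probability proportional to $\psi_x([M,M+1[)$. On it, $V_n/M\to w_x$ uniformly as $M\to\infty$. Now use \eqref{e:CH} and Lemma~\ref{l:L}(b). For the second claim, take a route from $x$ to $y$, replace its constraint on $\tau_1$ by $(1-\eps)t\le\tau_1\le t$ with $\eps$ small, and use \eqref{e:T}.

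(c) Take a gauge based on $K$, and $c>\xi_\infty$. There is $y$ with $\E_{p_y}e^{cD_K}=\infty$, and $D_K<\infty$ a.s.\ by recurrence. Follow a route from $x$ to $y$, and make one more step with a bounded waiting time. Then hit $K$ after a time in $[M,M+1[$, and follow a route from the hitting point back to $x$. The steps made before hitting $K$ contribute to the gauge only through their duration, and the other steps contribute $O(1)$. Hence $V_n/M\to(0,0,1)$ uniformly on this event. By \eqref{e:CH}, its probability is at least $e^{-cM-o(M)}$ along a sequence $M\to\infty$. Lemma~\ref{l:L}(b) concludes the proof.
\end{proof}

\section{Lower bound}\label{s:low}

\begin{prop}\label{p:low}
Let $z=(\mu,Q)$ satisfy $\hI(z)<\infty$, with $\mu$ admissible. Assume one of the following.
\begin{enumerate}[\upshape(A)]
\item $|\mu|=1$, every state leads to a cyclic state, and condition {\rm(iii)} of Theorem~\ref{t:narrow} holds.
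\item $|\mu|<1$, $p$ is irreducible, and $\gamma$ satisfies the criterion of Theorem~\ref{t:main}.
\end{enumerate}
Then $\varliminf_t\frac1t\log\bbP(z_t\in U)\ge-\hI(z)$ for every neighbourhood $U$ of $z$ in $\Lambda$. In case {\rm(A)}, if $Q$ is summable, this remains true for the norm topology on flows.
\end{prop}

\begin{proof}
For the last assertion we use the strong version of Section~\ref{s:lln}. In both versions, $U$ contains a set of the form $\{z':\|(z',1)-(z,1)\|<\delta\}$.

\emph{Step 1: the visible mass.} The triple $(\mu,Q,|\mu|)$ is a countable sum of blocks, namely the $v_C$ and the non-zero $\mu(x,\{\infty\})w_x$. Correspondingly, $\I(z)$ is the sum of the costs given in Lemma~\ref{l:blocks}. Finite partial sums, rescaled to have mass $|\mu|$, converge to $z$, and their costs converge to $\I(z)$. We may therefore assume that there are finitely many blocks.

Give each block a base point: any state of $C$ for $v_C$, and $x$ for $w_x$. By admissibility, the base points can be listed as $x_1,\dots,x_k$, each leading to the next. A non-cyclic base point appears only once. Lemmas~\ref{l:L}(a) and~\ref{l:blocks} then give
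\begin{equation}\label{e:vis}
L_{x_0,o}(\mu,Q,|\mu|)\le\I(z)
\end{equation}
whenever $x_0$ leads to $x_1$, and $x_k$ leads to the cyclic state $o$. Under either assumption, such $x_0$ and $o$ exist with $\gamma(x_0)>0$. If $p$ is irreducible, \eqref{e:vis} holds for all $x_0$ and $o$, also when there is no block.

\emph{Step 2: the lost mass.} Let $b=1-|\mu|$. Suppose first that we are in case (B) and $p$ is transient, so that $\hI(z)=\I(z)$. Take a gauge based on $K$, and choose $o$ with $\bbP_o(\sigma_K=\infty)>0$. Realize the event behind \eqref{e:vis} with $\delta<b$, so that $S_n\le t$, and never visit $K$ afterwards. Then $\|(z_t,1)-(z,1)\|<\delta$, which proves the proposition in this case.

In all other cases we claim that, for every gauge and every $\delta>0$,
\begin{equation}\label{e:claim}
\varliminf_{t\to\infty}\tfrac1t\log\bbP\big(\exists n:\ X_n=o,\ \|V_n/t-(z,1)\|<\delta\big)\ge-\hI(z).
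\end{equation}
In case (A) this follows from \eqref{e:vis}. In case (B) with $p$ recurrent and $\xi_\gamma\ge\xi_\infty$, append the block $b\,(0,0,1)$ and use Lemma~\ref{l:blocks}(c).

In the remaining case $\xi_*=\xi_\gamma$ and \eqref{e:R} is available. For a gauge based on $K_0$ and for $\eps<\delta/2$, choose $K\supset K_0$ as in \eqref{e:R}. On $\{(1-\eps)bt\le D_K\le bt\}$ we have $\|V_{\sigma_K}/t-(0,0,b)\|\le\eps$. Now apply \eqref{e:vis} with $x_0=X_{\sigma_K}$, which takes finitely many values. The left-hand side of \eqref{e:claim} is thus at least $-b(\xi_\gamma+\eps)-\I(z)$, and we let $\eps\to0$.

\emph{Step 3: reaching time $t$.} Apply \eqref{e:claim} with $\delta=\eps$, and with $(1-\eps)t$ in place of $t$. At the first suitable $n$ we have $(1-2\eps)t\le S_n\le t$. From then on, circle at $o$ for a time $2\eps t$. This multiplies the probability by at least $e^{-C_0(2\eps t+1)}$. On the resulting event,
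\[
\|(z_t,1)-(z,1)\|\le C_1(\eps+1/t),
\]
with $C_1$ independent of $\eps$ and $t$. Let $t\to\infty$ and then $\eps\to0$.
\end{proof}

We use the following standard fact \cite[Lemma 1.2.18]{DZ}. For an exponentially tight family and an l.s.c.\ rate, the upper bound on compact sets extends to closed sets, and the lower bound on open sets implies that the rate is good.

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:main}]
For irreducible $p$, every state is cyclic and every $\mu$ is admissible. Proposition~\ref{p:low} gives the lower bound, and hence $\J\le\hI$. By Proposition~\ref{p:up}, $\hI=\J$. So $\hI$ is l.s.c.\ and the upper bound holds on compact sets. Exponential tightness is Lemma~\ref{l:tight}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:narrow}]
Suppose that (i) and (iii) hold, or that $p$ is irreducible. Every state then leads to a cyclic one; under (i), this is because some finite set is visited infinitely often. Propositions~\ref{p:auto} and~\ref{p:low}(A) give the lower bound in cases (P) and (S), and therefore in case (W).

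If $\mu$ charges two states neither of which leads to the other, then $\{\mu'(x)>0,\ \mu'(y)>0\}$, for these two states $x,y$, is a neighbourhood of $\mu$ of probability zero. Together with Proposition~\ref{p:up}, this shows that the announced rate coincides with $\J$ on $\mc P\times\mc Y$. It is thus l.s.c. The upper bound holds on compact sets, since they are also compact in $\Lambda$.

It remains to derive exponential tightness from (i) and (ii). Fix $r>1$. By \eqref{e:mass} with $c=j(r+j+1)$, there are finite sets $K_j$, $j\ge1$, with
\[
\bbP(\mu_t(K_j)\le1-1/j)\le6e^{-(r+j)t}.
\]
In case (S), by \eqref{e:flow} with $\lambda=j(r+j+1)$, we can require the same bound for $\bbP(Q_t^+(E\setminus K_j)\ge1/j)$.

The pairs in $\mc K_r$ with $\mu(K_j)\ge1-1/j$ for all $j$ form a compact set in case (P). In case (S), add the constraints $Q^+(E\setminus K_j)\le1/j$; on the resulting set, pointwise convergence of flows implies convergence in norm. In case (W), fix $0<\lambda<\eta_*$ and $K'$ as in \eqref{e:flow}, and add the single constraint $Q^+(E\setminus K')\le r$; the flows then stay in a ball. In each case we obtain a compact set, and the probability of its complement decays at an exponential rate which tends to infinity with $r$.
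\end{proof}

\section{Necessity of the conditions}\label{s:nec}

If an LDP holds with any rate, and a closed set $F$ is contained in an open set $O$, then
\begin{equation}\label{e:sand}
\varliminf_{t\to\infty}\tfrac1t\log\bbP(z_t\in O)\ge\varlimsup_{t\to\infty}\tfrac1t\log\bbP(z_t\in F).
\end{equation}

\begin{proof}[Proof of necessity in Theorem~\ref{t:main}]
Suppose that an LDP holds and that $\xi_\gamma<\xi_\infty$. Then $p$ is recurrent. Fix $\eps$ and $K_0$, and a state $o$ with its circling route and constant $C_0$. Choose $c'\in\,]\xi_\gamma,\xi_\infty[$. Then choose $c$, with $c=0$ or $0<c<\xi_\gamma$, such that $c+\eps(c'-c)>\xi_\gamma$. Take $K$ containing $K_0$ and the circling route, with $\E e^{cD_K}<\infty$.

Apply \eqref{e:mass} to the process started from the uniform law on $K$, for which $\xi_*=\xi_\infty$. We obtain $K'\supset K$ such that
\begin{equation}\label{e:fromK}
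\bbP_y(s\mu_s(K')\le\beta)\le6|K|\,e^{-c's+(c'+1)\beta},\qquad y\in K,\quad s,\beta>0.
\end{equation}
For small $\alpha>0$ let
\[
F=\{\mu(K')\le\alpha,\ \mu(K)\ge\alpha/2\},\qquad O=\{\mu(K')<2\alpha,\ \mu(K)>0\}.
\]
Let $t=M/(1-\alpha)$ with $M$ a large integer. We have $z_t\in F$ if $M\le D_{K'}<M+1$ and the process then follows a route to $o$ and circles there until time $t$. By \eqref{e:CH} and \eqref{e:sand},
\[
\varliminf_{t\to\infty}\tfrac1t\log\bbP(z_t\in O)\ge-\xi_\gamma-C_0\alpha .
\]
On the other hand, the Markov property at $\sigma_K$ and \eqref{e:fromK} give
\begin{align*}
\bbP(z_t\in O,\ D_K<(1-\eps)t)&\le6|K|\,e^{2\alpha(c'+1)t}\,\E\big[e^{-c'(t-D_K)};\,D_K<(1-\eps)t\big]\\
&\le6|K|\,\E[e^{cD_K}]\;e^{-t[c+\eps(c'-c)-2\alpha(c'+1)]}.
\end{align*}
For small $\alpha$ this is exponentially smaller than $\bbP(z_t\in O)$. Since $z_t\in O$ implies $D_K\le t$, we obtain \eqref{e:R} by taking also $C_0\alpha\le\eps$.
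\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{t:narrow}]
Suppose that an LDP holds in $\mc P\times\mc Y$ with a rate $\I'$. The lower bound and Proposition~\ref{p:up} give $\I'\ge\J\ge\hI$, so $\I'=\infty$ outside $\Lambda_0$. But $z_t$ is never in $\Lambda_0$. Indeed $\mu_t(x,1/\tau)<Q_t^+(x)$ at $x=X_{N_t}$, because the current sojourn is incomplete.

Let $(B_j)$ be a locally finite sequence of Borel subsets of $\mc P\times\mc Y$, and let $t_j\to\infty$. We claim that
\begin{equation}\label{e:locfin}
\tfrac1{t_j}\log\bbP(z_{t_j}\in B_j)\to-\infty.
\end{equation}
The space $\mc P$ is Polish and $Q_{t_j}$ takes countably many values. So there is a compact set $F_j\subset B_j\setminus\Lambda_0$ with $\bbP(z_{t_j}\in F_j)\ge\frac12\bbP(z_{t_j}\in B_j)$. The union of the $F_j$ is closed, and $\I'=\infty$ on it. The upper bound proves \eqref{e:locfin}.

Below, any $\nu\in\mc N$ can be used as a starting law at a bounded cost in time and probability. For $\nu=p_x$, follow a route to $x$ from a state charged by $\gamma$, and make one more step with a bounded waiting time.

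\emph{Condition {\rm(i)}.} Suppose that $\xi_*<c<\infty$, and let $K_j\uparrow E$. For each $j$, some $\nu\in\mc N$ has $\E_\nu e^{cD_{K_j}}=\infty$. Hence $\bbP_\nu(D_{K_j}>t)\ge e^{-(c+1)t}$ for arbitrarily large $t$. So there is $t_j\ge j$ with $\bbP(\mu_{t_j}(K_j)\le1/2)\ge e^{-(c+2)t_j}$. The sets $B_j=\{\mu(K_j)\le1/2\}$ form a locally finite sequence, and this contradicts \eqref{e:locfin}.

\emph{Condition {\rm(ii)}.} Let $\lambda>\eta_*$ and $\beta>0$. By (i), every large $K$ satisfies $\E_\nu e^{(2\lambda\beta+1)D_K}<\infty$ for all $\nu\in\mc N$. For such a $K$, some $\nu\in\mc N$ has $\E_\nu e^{\lambda\sigma_K}=\infty$. Hence, for arbitrarily large $s$,
\[
\bbP_\nu(\sigma_K\ge\beta s,\ D_K\le s)\ge e^{-2\lambda\beta s}-O\big(e^{-(2\lambda\beta+1)s}\big)\ge\tfrac12e^{-2\lambda\beta s}.
\]
Taking $t=2s$, we find arbitrarily large $t$ with
\begin{equation}\label{e:many}
\bbP\big(Q_t^+(E\setminus K)\ge\beta/2\big)\ge e^{-(\lambda\beta+1)t}.
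\end{equation}

In case (S), suppose that $\eta_*<\infty$. Use \eqref{e:many} with $\beta=2$, a fixed $\lambda$, and $K=K_j\uparrow E$. The sets $B_j=\{Q^+(E\setminus K_j)\ge1\}$ form a locally finite sequence, which contradicts \eqref{e:locfin}.

In case (W), suppose that $\eta_*=0$. Use \eqref{e:many} with $\beta=2j$ and $\lambda=1/j$. We find $t_j\ge j$ and a finite set $R_j$ of flows of norm at least $j$ such that $\bbP(Q_{t_j}\in R_j)\ge\frac12e^{-3t_j}$. The set $\bigcup_{j\ge j_0}R_j$ meets each ball in a finite set, so it is closed. It misses any given flow once $j_0$ is large. Thus the sets $B_j=\mc P\times R_j$ form a locally finite sequence, again a contradiction.

\emph{Condition {\rm(iii)}.} Let $x$ be non-cyclic, with $\xi(x)<\infty$. By (i), $x$ leads to a cyclic state $o$. Let $K$ be the set of states on the circling route at $o$; none of them leads to $x$. Put
\[
F=\{\mu(x)\ge1-\alpha,\ \mu(K)\ge\alpha/2\},\qquad O=\{\mu(x)>1-2\alpha,\ \mu(K)>0\}.
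\]
Let $t=M/(1-\alpha)$ with $M$ a large integer. Follow a route to $x$, wait there for a time in $[M,M+1[$, follow a route to $o$, and circle until time $t$. Then $z_t\in F$. By \eqref{e:CH}, the right-hand side of \eqref{e:sand} is at least $-\xi(x)-C_0\alpha$.

If $z_t\in O$, the only sojourn at $x$ is over by time $t$ and has lasted at least $(1-2\alpha)t$. Hence $\bbP(z_t\in O)\le\psi_x([(1-\eps)t,t])$ whenever $2\alpha\le\eps$. Letting $\alpha\to0$ in \eqref{e:sand} gives \eqref{e:T}.
\end{proof}

\section{Contraction principles}\label{s:contr}

\begin{proof}[Proof of Corollary~\ref{c:contr}]
The map $(\mu,Q)\mapsto(\pi,Q)$, with $\pi(x)=\mu(x)$, is continuous. By Theorem~\ref{t:main} and the contraction principle \cite[Theorem 4.2.1]{DZ}, we have to minimize $\hI(\mu,Q)$ for given $\pi$ and $Q$. This can be done state by state.

If $x\notin E_Q$, then $\mu(x,\cdot)=\pi(x)\delta_\infty$, which costs $\xi(x)\pi(x)$. If $x\in E_Q$, put $m=\pi(x)/Q^+(x)$ and $\phi=\psi^\mu_x$. Then $\mu(x,\{\infty\})=Q^+(x)(m-\phi(\tau))$. Dropping $x$ from the notation, we must show that
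\[
\inf_{\phi:\ \phi(\tau)\le m}\big\{\Ent(\phi|\psi)+\xi\,(m-\phi(\tau))\big\}=\ell^*(m).
\]
If $\ell(\theta)<\infty$, then $\theta\le\xi$ and $\Ent(\phi|\psi)\ge\theta\phi(\tau)-\ell(\theta)$. This gives the inequality $\ge$.

Conversely, let $\ell^*(m)<\infty$. Suppose that $\theta m-\ell(\theta)$ attains its supremum at some $\theta$, and take $\phi=e^{\theta\tau-\ell(\theta)}\psi$. Then $\phi(\tau)\le m$, with equality unless $\theta=\xi$. In both cases the expression in braces equals $\theta m-\ell(\theta)$. If the supremum is not attained, it is the limit of $-\log\psi(e^{\theta(\tau-m)})$ as $\theta\to+\infty$ or as $\theta\to-\infty$. Being finite, this limit equals $-\log\psi(\{m\})$, and we take $\phi=\delta_m$.
\end{proof}

\end{document}
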